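\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbf B}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Minimal graphs with Lipschitz boundary data]{Existence and uniqueness of minimal graphs\\ with Lipschitz boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Dirichlet problem for the minimal surface system, in any dimension and codimension, on bounded mean convex $C^2$ domains, for boundary data that differ from an arbitrary scalar $C^2$ function by a map with small Lipschitz constant. The solution is unique among all classical solutions. This removes the hypothesis on second derivatives of the perturbation from a theorem of Ding-Jost-Xin, while the smallness constant depends on the same quantities as theirs. On an arbitrary bounded convex domain, the problem is solvable as soon as the Lipschitz constant of the data is below a number depending only on the dimension and the codimension. Examples on the ball show that the Lipschitz norm cannot be replaced by any H\"older norm of exponent less than one.
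\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^n$ be a bounded domain, and let $n,m\ge2$. The graph of $u=(u^1,\cdots,u^m)$ is a minimal submanifold of $\R^{n+m}$ with boundary values $\Psi$ if
\begin{equation}\label{DP}
\left\{\begin{aligned}
g^{ij}u^\alpha_{ij}&=0&&\text{in }\Om\\
u^\alpha&=\Psi^\alpha&&\text{on }\p\Om
\end{aligned}\right.\qquad\text{for }\alpha=1,\cdots,m,
\end{equation}
where $(g^{ij})$ is the inverse of $g_{ij}=\delta_{ij}+\sum_\alpha u^\alpha_iu^\alpha_j$. A \emph{classical solution} is a solution in $C^2(\Om)\cap C^0(\Ob)$.

In codimension 1, Jenkins-Serrin \cite{JS} proved that on a $C^2$ domain the problem is solvable for all continuous data exactly when the domain is mean convex. Without mean convexity, Williams \cite{Wil} solved it for data with small oscillation and Lipschitz constant below $1/\sqrt{n-1}$. Uniqueness follows from the maximum principle. In higher codimension, Lawson-Osserman \cite{LO} showed that existence and uniqueness can both fail on a ball.

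General existence theorems for the system have relied on second derivatives of the data. Wang \cite{W} treated convex domains and data that are small in $C^2$. Li-Zhou \cite{LZ} treated smooth domains under a joint bound on the oscillation and the first two derivatives. Ding-Jost-Xin \cite[Theorem 1.1]{DJX} allowed one component to be large. On a mean convex $C^2$ domain of diameter $l$, they solved \eqref{DP} for $\Psi=(\psi^1,\cdots,\psi^{m-1},\varphi)$, where $\varphi\in C^2(\Ob)$ is arbitrary and
\begin{equation}\label{old}
\sum_{\alpha=1}^{m-1}\Big(l\sup_\Om|D^2\psi^\alpha|+\sup_\Om|D\psi^\alpha|\Big)\le\ep_\varphi .
\end{equation}
Their constant depends only on $n$, $m$, $\lambda_\Om l$, $\sup|D\varphi|$ and $l\sup|D^2\varphi|$. Here $\lambda_\Om$ is the least nonnegative number such that all principal curvatures of $\p\Om$ are $\ge-\lambda_\Om$, with the sign for which $\lambda_\Om=0$ on convex domains. In particular, no upper curvature bound enters.

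Uniqueness is known within classes of maps defined by conditions on singular values, by Lee-Wang \cite{LW} and Lee-Ooi-Tsui \cite{LOT}; see also the calibrations of Tsai-Wang \cite{TW}. For perturbations that are small in $C^3$ on a fixed smooth domain, see \cite[Proposition 8.2]{DJX}.

We show that the second derivatives in \eqref{old} can be dropped, and that the solution is unique without any a priori restriction. Put $d(x)=\dist(x,\p\Om)$.

\begin{theorem}\label{main}
For any $K\ge1$ and $\beta\in(0,1)$ there are constants $\ep,C>0$, depending only on $n,m,K,\beta$, with the following property. Let $\Om$ be a bounded mean convex $C^2$ domain with diameter $l$, and let $\varphi\in C^2(\Ob)$ satisfy
$$\lambda_\Om l+\sup_\Om|D\varphi|+l\sup_\Om|D^2\varphi|\le K.$$
If $\psi:\Ob\to\R^m$ is Lipschitz and
\begin{equation}\label{new}
|D\psi|\le\ep\qquad\text{a.e. in }\Om,
\end{equation}
then \eqref{DP} with $\Psi=(0,\cdots,0,\varphi)+\psi$ has exactly one classical solution $u$. It is smooth in $\Om$ and satisfies $|Du|\le C(l/d)^\beta$, so that $u\in C^{0,1-\beta}(\Ob)$. If moreover $\psi\in C^2(\Ob)$, with second derivatives of any size, then $u\in C^{1,\gamma}(\Ob)$ for every $\gamma\in(0,1)$.
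\end{theorem}

This contains \cite[Theorem 1.1]{DJX}, including the dependence of the constant. Condition \eqref{new} is scale invariant, and it admits data with corners or with oscillations of arbitrarily high frequency. The dependence of $\ep$ on $\varphi$ cannot be removed, by \cite[Theorem 7.1]{DJX}. Near an affine map, of any rank and size, mean convexity is not needed, and we obtain a result of Williams' type for systems.

\begin{theorem}\label{affine}
The conclusions of Theorem \ref{main} also hold if $\Om$ is any bounded $C^2$ domain and $\Psi=\Phi+\psi$, where $\Phi:\R^n\to\R^m$ is affine, $\lambda_\Om l+|D\Phi|\le K$, and $\psi$ satisfies \eqref{new}.
\end{theorem}

\begin{corollary}\label{convex}
There is $\ep=\ep(n,m)>0$ such that \eqref{DP} has a classical solution for every bounded convex domain $\Om$, smooth or not, and every $\Psi:\p\Om\to\R^m$ with Lipschitz constant at most $\ep$.
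\end{corollary}

For $n\ge4$ and $m\ge3$, the norm in \eqref{new} is optimal in the H\"older scale. In Theorem \ref{nonex} we construct smooth data on the unit ball which tend to zero in $C^{0,\gamma}$ for all $\gamma<1$, have bounded Lipschitz constants, and admit no classical solution. On the other hand, our $\ep$ comes from compactness arguments. So we do not recover the explicit constants in \cite{W}, \cite{LZ} and \cite[Theorem 1.2]{DJX}.

The proofs in \cite{W,DJX,LZ} run the mean curvature flow and preserve a global gradient bound. Such a bound cannot be expected under \eqref{new}, since even harmonic functions with Lipschitz boundary values can have unbounded gradient. We therefore allow the graph to become steep. Near a flat piece of $\p\Om$ we show that it is close to a half-plane at every scale, although the half-plane may turn slowly as the scale decreases. The main step is then to keep the projection to $\R^n$ nondegenerate (Lemma \ref{nondeg}). The coordinate normal to $\p\Om$ is harmonic on the graph. After normalization, its blow-up is a nonnegative harmonic function on a half-space with convex boundary values, and this forces it to be linear. The resulting estimates hold for every classical solution, so they give both existence and uniqueness.

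Several tools are borrowed. We use the regularity theorems of Allard \cite{A} and Savin \cite{Sa}, the Liouville theorem of Edelen-Wang \cite{EW}, and the logarithmic barrier of \cite{JS}, which also appears in \cite{DJX}. Correcting a scalar barrier by the square of the remaining coordinates is modeled on the comparison functions of \cite{Sa}. The topological idea behind Theorem \ref{nonex} is due to Lawson-Osserman \cite{LO}.

Sections 3 to 5 contain the a priori estimates. Existence is proved in sections 6 and 7, non-existence in section 8, and uniqueness in section 9.

\section{Preliminaries}

By scaling we assume $l=1$. We treat Theorems \ref{main} and \ref{affine} together. Thus $\Om$ is a $C^2$ domain, $\Phi\in C^2(\Ob,\R^m)$ satisfies $\lambda_\Om+\sup|D\Phi|+\sup|D^2\Phi|\le K$, and we are in one of two cases.
\begin{itemize}
\item[(I)] $\Om$ is mean convex and $\Phi=(0,\cdots,0,\varphi)$. We put $W=(0,\cdots,0,w)$, where $w$ is the classical solution of the minimal surface equation with $w=\varphi$ on $\p\Om$, given by \cite{JS}.
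\item[(II)] $\Phi$ is affine. We put $W=\Phi$.
\end{itemize}
For $\ep\in[0,1]$, an \emph{$\ep$-solution} is a classical solution of \eqref{DP} for such $\Om,\Phi$ and $\Psi=\Phi+\psi$, where $\psi$ is Lipschitz and $|D\psi|\le\ep$. It is smooth in $\Om$ by Schauder theory.

Let $\nu_z$ be the inner unit normal at $z\in\p\Om$, and let $\varrho(x,z)$ be the length of a shortest path from $z$ to $x$ in $\Ob$. Since $K$ does not prevent distant parts of $\Om$ from almost touching, we localize by means of $\varrho$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{geo}
If $\varrho=\varrho(x,z)\le1/K$, then a shortest path from $z$ to $x$ has Hausdorff distance at most $K\varrho^2$ from the segment $[z,x]$, and
\begin{gather}
(1-K\varrho/2)\varrho\le|x-z|\le\varrho,\label{bilip}\\
\nu_z\cdot(x-z)\ge-2K|x-z|^2\qquad\text{if }z\in\p\Om,\label{supp}\\
|\Psi(x)-\Psi(z)-D\Phi(z)(x-z)|\le2\ep|x-z|+C|x-z|^2.\label{taylor}
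\end{gather}
\end{lemma}

An \emph{upper support} of a function $b$ at $x$ is a $C^2$ function $\tilde b\ge b$ near $x$ with $\tilde b(x)=b(x)$.

\begin{lemma}\label{aux}
{\rm(a)} There is $\tilde\psi\in C^\infty(\Ob)$ with $|\tilde\psi-\psi|+|D\tilde\psi|+|D^2\tilde\psi|\le C\ep$.

{\rm(b)} Let $\Om$ be mean convex, $0<d(x)\le1/(4nK)$ and $\sigma\in(0,1)$. Then $d$ has an upper support $\tilde d$ at $x$ with $|D\tilde d|\equiv1$, $|D^2\tilde d(x)|\le2nK$ and $\Delta\tilde d(x)\le\sigma$.
\end{lemma}

For $z\in\Ob$ and $r\le r_*=1/(4K)$ put
$$U(z,r)=\{x\in\Ob\cap B_r(z):\ \varrho(x,z)\le1/K\}.$$
By \eqref{bilip} its points satisfy $\varrho(x,z)<2r$. Hence $U(z,r)$ is open and closed in $\Ob\cap B_r(z)$, and Lemma \ref{geo} applies to any two of its points.

\begin{lemma}\label{domlim}
Let $\Om_k$ be domains as above, $0\in\p\Om_k$, $U_k=U(0,r_*)\subset\Ob_k$, and $s_k\to0$. Along a subsequence, $U_k/s_k$ converges locally in Hausdorff distance to a closed convex set $\Om_\infty\ne\R^n$, and $(U_k\cap\p\Om_k)/s_k$ converges to $\p\Om_\infty$. Limits of inner normals are inner normals of supporting half-spaces of $\Om_\infty$. Each compact subset of the interior of $\Om_\infty$ lies in $(U_k\cap\Om_k)/s_k$ for large $k$.
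\end{lemma}
\begin{proof}
The limit is convex by the first assertion of Lemma \ref{geo}. By \eqref{supp}, any limit of boundary points and of their normals defines a supporting half-space. In particular, limits of boundary points lie in $\p\Om_\infty$. Finally, a fixed ball that meets $U_k/s_k$ but not $(U_k\cap\p\Om_k)/s_k$ is contained in $U_k/s_k$ for large $k$. This gives the remaining assertions.
\end{proof}

We shall use the following two results. The first is stated only for smooth solutions.

\begin{theorem}[Savin \cite{Sa}]\label{savin}
For every $K'$ there are $\delta,C>0$, depending only on $n,m,K'$, as follows. If $u$ solves the minimal surface system in $B_r(x)$, $S$ is affine, $|DS|\le K'$ and $\sup_{B_r(x)}|u-S|\le\delta r$, then
$$r|Du-DS|+r^2|D^2u|\le C\sup_{B_r(x)}|u-S|\qquad\text{in }B_{r/2}(x).$$
\end{theorem}

\begin{theorem}[Edelen-Wang \cite{EW}]\label{ew}
Let $G\subsetneq\R^n$ be open and convex, and let $w\in C^2(G)\cap C^0(\overline G)$ solve the minimal surface equation. If $w$ agrees on $\p G$ with an affine function $T$, then $w$ is affine, and $w=T$ unless $G$ is a half-space.
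\end{theorem}

Let $P\subset\R^{n+m}$ be an $n$-dimensional subspace, $\pi$ the orthogonal projection onto $P$, and $X^\perp=X-\pi X$. Let $M$ be an $n$-dimensional minimal submanifold with orthonormal tangent frame $\{e_i\}$. The endomorphism $I-\sum_i\pi e_i\otimes\pi e_i$ of $P$ is nonnegative, and its trace is $\sum_i|e_i^\perp|^2=\frac12\Delta_M|X^\perp|^2$. For a $C^2$ function $V$ on an open subset of $P$ we have $\Delta_M(V\circ\pi)=\sum_iD^2V(\pi e_i,\pi e_i)$. Therefore
\begin{equation}\label{trace}
\Delta_M\big(V\circ\pi+N|X^\perp|^2\big)\ge(\Delta V)\circ\pi\qquad\text{if }|D^2V|\le2N.
\end{equation}

\begin{lemma}\label{comp}
Let $Z\subset P$ be compact, and let $V$ be $C^2$ with $\Delta V\le0$ near $Z$. Let $\Sigma_k'\subset\Sigma_k$ be compact sets such that $\Sigma_k\setminus\Sigma_k'$ is an $n$-dimensional minimal submanifold and $\sup_{\Sigma_k}\dist(\cdot,Z)\to0$. If $f_k\in C^0(\Sigma_k)$ is subharmonic on $\Sigma_k\setminus\Sigma'_k$, then
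$$\sup_{\Sigma_k}(f_k-V\circ\pi)\le\sup_{\Sigma'_k}(f_k-V\circ\pi)+o(1).$$
\end{lemma}
\begin{proof}
By \eqref{trace} for $-V$, the function $f_k-V\circ\pi+N|X^\perp|^2$ is subharmonic for a fixed $N$, and its last term tends to zero uniformly.
\end{proof}

\noindent{\bf Notational conventions:} $B_r$ and $\B_r$ are open balls in $\R^n$ and $\R^{n+m}$, centered at $0$ unless a center is given. We write $X=(x,y)\in\R^n\times\R^m$ and $x=(x',x_n)$, and $E_1,\cdots,E_n$ is the standard basis of $\R^n$. First derivatives carry the Euclidean norm and Hessians the operator norm. Repeated indices are summed. Unless stated otherwise, $C$ depends only on $n,m,K$.

\section{Height estimates for minimal graphs}

In this section we show that every $\ep$-solution $u$ is uniformly close to $W+\psi$. Fix $x_0\in\Om$ and put $A=\sup|D^2\Phi^\alpha|+C\ep$. The functions $\pm(u^\alpha-\Phi^\alpha-\tilde\psi^\alpha)+\frac A2|x-x_0|^2$ are subsolutions for the operator $g^{ij}\p_{ij}$. Hence
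\begin{equation}\label{height}
|u^\alpha-\Phi^\alpha-\tilde\psi^\alpha|\le\tfrac12\sup|D^2\Phi^\alpha|+C\ep .
\end{equation}
Only the last component in case (I) needs more work. In that case put
$$v=u^m-\tilde\psi^m,\qquad a^{ij}(p)=\delta_{ij}-\frac{p_ip_j}{1+|p|^2}.$$

\begin{lemma}\label{scalar}
Assume {\rm(I)}. Let $G\subset\Om$ be open and $\La\ge1$. Suppose that $b\in C^0(\overline G)$ has at each $x\in G$ an upper support $\tilde b$ with
$$|D\tilde b|+|D^2\tilde b|\le\La,\qquad a^{ij}(D\tilde b)\tilde b_{ij}\le-1/\La\qquad\text{at }x.$$
If $\ep$ is sufficiently small, depending only on $n,m,K,\La$, then $\sup_G(v-b)\le\sup_{\p G}(v-b)+C\ep$.
\end{lemma}
\begin{proof}
Let $u'=(u^1,\cdots,u^{m-1})$, define $\tilde\psi'$ likewise, and put $z=u'-\tilde\psi'$. By \eqref{height}, $|z|\le C\ep$. Let $N$ be a constant to be chosen, and assume $N\ep\le1$. It suffices to show that $v-b+N|z|^2$ has no maximum point in $G$.

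At such a point, $F=v-\tilde b+N|z|^2$ has a local maximum. In the following computation, constants may depend on $\La$ but not on $N$. From $DF=0$ we get
$$|Du^m-D\tilde b|\le C(\ep+|Du'|),$$
and so $1+|Du|^2\le C(1+|Du'|^2)$. Thus
$$\tau^2:=g^{ij}u'_i\cdot u'_j\ge\frac{|Du'|^2}{1+|Du|^2}\ge C^{-1}\min\{1,|Du'|^2\}.$$
The matrix $(g^{ij})$ is a bounded smooth function of $Du$, equal to $(a^{ij}(D\tilde b))$ when $Du'=0$ and $Du^m=D\tilde b$. It follows that
$$|g^{ij}-a^{ij}(D\tilde b)|\le C\min\{1,\ep+|Du'|\}\le C(\ep+\tau).$$
Using the system and $2g^{ij}z_i\cdot z_j\ge\tau^2-C\ep^2$, we obtain
\begin{align*}
0\ge g^{ij}F_{ij}&=-g^{ij}\tilde\psi^m_{ij}-g^{ij}\tilde b_{ij}+2Ng^{ij}z_i\cdot z_j-2Nz\cdot g^{ij}\tilde\psi'_{ij}\\
&\ge1/\La-C_1(\ep+\tau)+N\tau^2 .
\end{align*}
For $N=\La C_1^2$ the right side is at least $3/(4\La)-C_1\ep$. This is a contradiction for small $\ep$.
\end{proof}

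\begin{proposition}\label{close}
We have $|DW|+d\,|D^2W|\le C$. For every $\eta>0$ there is $\ep>0$, depending only on $n,m,K,\eta$, such that every $\ep$-solution satisfies $|u-W-\psi|\le\eta$ in $\Om$.
\end{proposition}
\begin{proof}
By \eqref{height} we only need to consider the last component in case (I). Let
$$\chi(t)=\mu^{-1}\log(1+\kappa t),\qquad d_0=\frac1{4nK\mu},$$
where $\mu\ge1$ is fixed below and $\kappa\ge1/d_0$ is so large that $\chi(d_0)\ge K$. On $[0,d_0]$ we have $2K\le\chi'\le\kappa/\mu$ and $\chi''=-\mu\chi'^2$. On $\{0<d<d_0\}$ the function $b=\varphi+\chi(d)$ has the upper supports $\tilde b=\varphi+\chi(\tilde d)$ from Lemma \ref{aux}, where we take $\sigma=\mu/\kappa$. The vector $p=D\tilde b$ satisfies $\chi'^2/4\le1+|p|^2\le3\chi'^2$. Since $\tilde d_{ij}\tilde d_j=0$,
\begin{align*}
a^{ij}(p)\tilde b_{ij}&=a^{ij}\varphi_{ij}+\chi'\Big(\Delta\tilde d-\frac{\tilde d_{ij}\varphi_i\varphi_j}{1+|p|^2}\Big)+\chi''a^{ij}\tilde d_i\tilde d_j\\
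&\le nK+1+4nK^2-\mu/3\le-1
\end{align*}
for a suitable $\mu=\mu(n,K)$. We have $v-b\le C\ep$ on $\p\Om$, and also on $\{d=d_0\}$ by \eqref{height}. Apply Lemma \ref{scalar}, repeat the argument for $-u^m$, and use \eqref{height} where $d\ge d_0$. This gives
\begin{equation}\label{collar}
|v-\varphi|\le Cd+C\ep\qquad\text{in }\Om.
\end{equation}
Since $W$ is a $0$-solution, we get in particular $|w-\varphi|\le Cd$. So the oscillation of $w$ on $B_{d(x)}(x)$ is at most $Cd(x)$. The interior estimates for the minimal surface equation \cite[Theorem 16.5, Corollary 16.7]{GT} now yield $|Dw|+d\,|D^2w|\le C$.

Fix $r\in(0,1)$, and translate so that $0\le x_1\le1$ on $\Om$. On $G=\{d>r\}$ consider $b=w-te^{Ax_1}$, with $A\ge1$ and $t=re^{-A}/A$. Then $|b-w|\le r$, $|Db-Dw|\le1$, and
$$a^{ij}(Db)b_{ij}=\big(a^{ij}(Db)-a^{ij}(Dw)\big)w_{ij}-tA^2e^{Ax_1}a^{11}(Db)\le tAe^{Ax_1}\Big(\frac Cr-\frac AC\Big).$$
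For $A=2C^2/r$, Lemma \ref{scalar} applies with $\La=\La(n,m,K,r)$. By \eqref{collar}, $|v-w|\le C(r+\ep)$ on $\{d\le r\}$. Hence $v-w\le C(r+\ep)$ in $\Om$ if $\ep$ is small in terms of $r$. The lower bound is symmetric. Choosing first $r$ and then $\ep$ proves the proposition.
\end{proof}

\section{Blow-up limits at the boundary}\label{secblow}

Let $u_k$ be $\ep_k$-solutions with $\ep_k\to0$, for varying $\Om_k,\Phi_k,\psi_k$ and fixed $K$, and let $q_k\in\p\Om_k$. We pass to subsequences freely. After a rigid motion of $\R^n$ and subtraction of constants,
$$q_k=0,\qquad\nu_{q_k}=E_n,\qquad\Phi_k(0)=\psi_k(0)=0,\qquad T_k:=D\Phi_k(0)\to T.$$
Write $U_k(r)=U(0,r)\subset\Ob_k$. Let $M_k$ be the graph of $u_k$ over $U_k(r_*)$, and let $\G_k$ be its part over $\p\Om_k$.

Let $Z$ be a proper closed convex subset of an $n$-plane $P$, with boundary $\p Z$ in $P$. We say that $M_k/s_k$ \emph{converges regularly} to $Z$ if $M_k/s_k\to Z$ and $\G_k/s_k\to\p Z$ locally in Hausdorff distance, and the convergence is smooth with multiplicity one near each point of $Z\setminus\p Z$.

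Suppose that $s_k\to0$ and that, for some linear map $S$,
\begin{equation}\label{lin}
\sup_{U_k(Rs_k)}|u_k-S|=o(s_k)\qquad\text{for every }R>0.
\end{equation}
By Lemma \ref{domlim} and Theorem \ref{savin}, a subsequence of $M_k/s_k$ then converges regularly to the graph of $S$ over $\Om_\infty$. We call a sequence of scales \emph{flat} if it tends to zero, satisfies \eqref{lin} for some $S$, and $\Om_\infty$ is a half-space. This half-space is necessarily $\{x_n\ge0\}$.

\begin{lemma}\label{dich}
Let $s_k\to0$. Along a subsequence, either \eqref{lin} holds with $S=T$, or there is a flat sequence $r_k\ge s_k$.
\end{lemma}
\begin{proof}
By Proposition \ref{close} we can choose $t_k\ge s_k$ with $t_k\to0$ and $\sup|u_k-W_k-\psi_k|=o(t_k)$. The maps $W_k(t_k\,\cdot)/t_k$ are uniformly Lipschitz on $U_k(r_*)/t_k$. They subconverge to a map on the convex limit domain, which equals $T$ on the boundary. In case (II) this map is $T$. In case (I) its only nonzero component solves the minimal surface equation in the interior, if there is any, and Theorem \ref{ew} applies. So either $t_k$ is flat and we are done, or \eqref{lin} holds for $t_k$ with $S=T$.

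In the latter case put $e_k(r)=r^{-1}\sup_{U_k(r)}|u_k-T_k|$. A diagonal argument gives $R_k\to\infty$ and $\eta_k\to0$ with
$$e_k\le\eta_k\ \text{ on }[t_k,R_kt_k],\qquad\ep_k+R_kt_k=o(\eta_k).$$
Let $r_k$ be the infimum of all $r\in[s_k,t_k]$ such that $e_k\le\eta_k$ on $[r,R_kt_k]$. Then \eqref{lin} holds for $r_k$ with $S=T$, and $M_k/r_k$ converges regularly to some $Z\subset P$. We are done if $r_k=s_k$ along a subsequence, or if $Z$ is a half-plane. Assume neither. From $r_k>s_k$ we get
\begin{equation}\label{nontriv}
\sup_{U_k(r_k)}|u_k-T_k|\ge\eta_kr_k/2 .
\end{equation}

The set $Z$ has two supporting half-spaces in $P$ with different normals. So it lies in a slab or in a wedge of opening less than $\pi$. In both cases there are $p>1$ and a harmonic function $V$ near $Z$ with
$$V\ge(1+|X|)^p\qquad\text{on }Z.$$
For a slab with unit normal $e$, take a multiple of $A+|X|^2-n(X\cdot e)^2$ with $A$ large. For a wedge, translate it so that it still contains $Z$ and its edge misses $Z$. Its spherical section lies in a smooth spherical domain of less than half the total measure. By the Faber-Krahn inequality on the sphere \cite{FH}, the cone over this domain carries a positive harmonic function homogeneous of degree $p>1$. We take a multiple of that function.

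Fix $R>1$. The functions $f_k=\pm(y-T_kx)^\alpha/\eta_k$ are harmonic on $M_k/r_k$. They are at most $R$ where $|x|=R$. By \eqref{taylor} they tend to zero on $(\G_k/r_k)\cap\{|x|\le R\}$. Lemma \ref{comp} gives $f_k\le R^{1-p}V\circ\pi+o(1)$ where $|x|\le R$. For large $R$ this contradicts \eqref{nontriv}.
\end{proof}

Below a flat scale the graph may be steep, so we study it as a submanifold. In the next two lemmas, $\G\subset M$ are relatively closed subsets of $\B_1$, and $M\setminus\G$ is an embedded $n$-dimensional minimal submanifold; the same goes for $\G_k\subset M_k$. A \emph{half-plane} is a set $H=L+[0,\infty)e$, where $L$ is an $(n-1)$-dimensional subspace and $e\perp L$ is a unit vector. We write $t=X\cdot e$ and $P=L+\R e$. We shall use the condition
\begin{equation}\label{ratio}
\frac12\le\frac{\mathcal H^n(M\cap\B_{r/4}(re/2))}{\mathcal H^n(H\cap\B_{r/4}(re/2))}\le\frac32 .
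\end{equation}
Functions $f_k$ on $M_k$ (or on $\G_k$) are said to converge to $f$ if $f_k(X_k)\to f(X)$ whenever points $X_k$ of these sets converge, along a subsequence, to $X\in\B_1$. The inequality $\limsup f_k\le f$ is understood in the same way.

\begin{lemma}\label{half}
Suppose that $\sup_{M_k}\dist(\cdot,H)\to0$, $\sup_{\G_k}\dist(\cdot,L)\to0$, and each $M_k$ satisfies \eqref{ratio} with $r=1$. Let $h\in C^0(L\cap\B_1)$ and $f_k\in C^0(M_k)$.
\begin{itemize}
\item[(a)] $M_k\to H$ smoothly with multiplicity one on compact subsets of $\B_1\setminus L$.
\item[(b)] Let $f_k$ be subharmonic and uniformly bounded above. If $\limsup f_k|_{\G_k}\le h$, then $\limsup f_k\le h$ at all points of $L\cap\B_1$.
\item[(c)] Let $f_k$ be harmonic and uniformly bounded. If $f_k|_{\G_k}\to h$, then a subsequence converges, smoothly away from $L$, to a harmonic function $f\in C^0(H\cap\B_1)$ with $f=h$ on $L$.
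\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $Y\in H$ and $0<2a<b<b'<b''$, with $\overline{\B_{b''}(Y)}\subset\B_1\setminus L$. Choose $V\in C^\infty(P)$ equal to $|\cdot-Y|^{-n}-(b')^{-n}$ outside $\B_a(Y)$. There $\Delta V>0$. Put $F=V\circ\pi+N|X^\perp|^2$, with $N$ as in \eqref{trace}. For large $k$, the positive part $F_+$ has compact support in $M_k\cap\B_{b''}(Y)$. Integrating over this set,
$$0=\int\Delta_{M_k}F_+^2\ge2\int F_+\,(\Delta V)\circ\pi .$$
The last integrand is bounded. Outside $\B_{2a}(Y)$ it is nonnegative, and on $\B_b(Y)\setminus\B_{2a}(Y)$ it has a positive lower bound. So the area of $M_k$ in $\B_b(Y)$ is at most a fixed multiple of its area in $\B_{2a}(Y)$.

Starting from \eqref{ratio} and using chains of balls, we see that the areas are locally bounded in $\B_1\setminus L$. By the compactness and constancy theorems for stationary integral varifolds \cite{A,Si}, every subsequential limit there is an integer multiple of $H$. By \eqref{ratio} the multiplicity is one, and Allard's regularity theorem gives (a).

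(b) Fix $Y\in L\cap\B_1$ and $\sigma>0$. For small $a$ and large $k$ we have $f_k\le h(Y)+\sigma$ on $\G_k\cap\overline{\B_a(Y)}$. The function
$$V(X)=h(Y)+\sigma+A\big(1-|X-Y+e|^{-n}\big)$$
is superharmonic near $H$ in $P$, and $|X-Y+e|^2\ge1+|X-Y|^2$ on $H$. For large $A$ it exceeds the upper bound of the $f_k$ on $H\cap\p\B_a(Y)$. Lemma \ref{comp} gives $\limsup f_k\le V(Y)=h(Y)+\sigma$ at $Y$.

(c) Combine (a) and interior estimates with (b) for $\pm f_k$.
\end{proof}

We say that $M$ is \emph{$\eta$-close to $H$ at scale $r$} if \eqref{ratio} holds and
$$\dist(X,H)\le\eta r\ \text{ on }M\cap\B_r,\qquad\dist(X,L)\le\eta^2|X|\ \text{ on }\G\cap\B_r .$$

\begin{lemma}\label{iter}
There are $\theta,\eta_0\in(0,1)$, depending only on $n,m$, with the following property. If $0<\eta\le\eta_0$ and $M$ is $\eta$-close to $H$ at scale $1$, then $M$ is $\eta$-close at scale $\theta$ to a half-plane with the same boundary $L$.
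\end{lemma}
\begin{proof}
Let $f:H\cap\B_1\to P^\perp$ be harmonic and continuous, with $|f|\le1$ and $f=0$ on $L$. By odd reflection, $|f-ta|\le C_0|X|^2$ in $\B_{1/2}$ for some $a\in P^\perp$, where $C_0=C_0(n,m)\ge1$. Put $\theta=1/(4C_0)$.

Suppose that the lemma fails for $M_k$ and $\eta_k\to0$. After rotations $H$ is fixed. By Lemma \ref{half}(c), the maps $X^\perp/\eta_k$ subconverge to such an $f$. The harmonic functions $-t/\eta_k$ are at most $1$ on $M_k$ and at most $\eta_k$ on $\G_k$, so Lemma \ref{half}(b) applies to them with $h=0$. For large $k$ we conclude that
$$|X^\perp-\eta_kta|\le\eta_k\theta/3,\qquad t\ge-\eta_k\theta/3\qquad\text{on }M_k\cap\B_\theta .$$
Thus $M_k\cap\B_\theta$ lies within distance $\eta_k\theta$ of the half-plane $L+[0,\infty)(e+\eta_ka)$. Condition \eqref{ratio} for this half-plane at scale $\theta$ follows from Lemma \ref{half}(a), and the condition on $\G_k$ is inherited. This is a contradiction.
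\end{proof}

We return to the graphs $M_k$. Let $r_k$ be flat. By Lemma \ref{domlim}, the inner normals on $\p\Om_k\cap U_k(Rr_k)$ tend uniformly to $E_n$ for each $R$. So a line in direction $E_n$ can cross this set only by entering $U_k(Rr_k)$, hence at most once. For large $k$ it follows that $U_k(2r_k)=\{x_n\ge h_k(x')\}\cap B_{2r_k}$, where $h_k$ is $C^2$ on $\{|x'|<2r_k\}$ and
\begin{equation}\label{hk}
h_k(0)=0,\qquad\sup|Dh_k|\to0,\qquad D^2h_k\ge-2K I .
\end{equation}
Let $L_k$ and $L$ be the graphs of $T_k$ and $T$ over $\{x_n=0\}$. By \eqref{taylor} and \eqref{hk}, the point of $\G_k$ above $(x',h_k(x'))$ differs from the point of $L_k$ above $(x',0)$ by $o(1)|x'|$, uniformly for $|x'|\le r_k$.

\begin{proposition}\label{blow}
If $r_k$ is flat and $0<s_k\le r_k$, then a subsequence of $M_k/s_k$ converges regularly to a half-plane with boundary $L$. Consequently, for every $s_k\to0$ a subsequence of $M_k/s_k$ converges regularly.
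\end{proposition}
\begin{proof}
By the preceding remarks, $\G_k/s_k\to L$, and $M_k/r_k$ converges regularly to a half-plane with boundary $L$. This settles the case of bounded $r_k/s_k$. It also shows that, for some $\eta_k\to0$, $M_k$ is $\eta_k$-close at scale $r_k$ to a half-plane with boundary $L_k$. By Lemma \ref{iter} the same holds at all scales $\theta^jr_k$, $j\ge0$.

Let $r_k/s_k\to\infty$. For each integer $R\ge1$, apply Lemma \ref{half}(a), along a subsequence, at the scale $\theta^jr_k\in[Rs_k,Rs_k/\theta)$. A diagonal argument proves the first assertion, since the limit half-planes agree in $\B_1$. The second assertion follows from Lemma \ref{dich}.
\end{proof}

\section{Gradient estimates near the boundary}

The half-plane in Proposition \ref{blow} may be vertical. To bound the gradient we therefore rescale the function $x_n$ separately. Keep the notation of section \ref{secblow}, fix $\beta\in(0,1)$, and put
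$$\mu_k(s)=\sup\{x_n:\ X\in M_k,\ |X|\le s\}>0 .$$

\begin{lemma}\label{nondeg}
Let $r_k$ be flat and $0<s_k\le r_k$. Along a subsequence, $\mu_k(s_k)\ge s_k^{1+\beta}$, $M_k/s_k$ converges regularly to a half-plane $H=L+[0,\infty)e$, and the functions
$$f_k=\frac{s_k}{\mu_k(s_k)}\,x_n\qquad\text{on }M_k/s_k$$
converge to $t=X\cdot e$, smoothly away from $L$.
\end{lemma}
\begin{proof}
The limit of $M_k/r_k$ is a graph over $\{x_n\ge0\}$. On it, $x_n$ is a positive multiple $c_0$ of the distance to $L$. Hence $\mu_k(Rr_k)/r_k\to c_0R$ locally uniformly in $R>0$, and the lemma holds if $r_k/s_k$ is bounded. So let $s_k/r_k\to0$.

Let $\sigma_k\ge0$ be the infimum of all $\sigma\in(0,r_k]$ such that
\begin{equation}\label{doub}
\mu_k(2s)\le2^{1+\beta}\mu_k(s)\qquad\text{for all }s\in[\sigma,r_k].
\end{equation}
We have just seen that $\sigma_k/r_k\to0$. Assume first that $s_k>\sigma_k$. Iterating \eqref{doub},
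\begin{equation}\label{growth}
\mu_k(Rs_k)\le(2R)^{1+\beta}\mu_k(s_k)\qquad\text{for }1\le R\le r_k/s_k .
\end{equation}
Taking $R=r_k/s_k$ and using $r_k\to0$, we get $\mu_k(s_k)\ge s_k^{1+\beta}$ for large $k$. By \eqref{growth} the harmonic functions $f_k$ are locally uniformly bounded above. By \eqref{supp},
$$f_k\ge-2Ks_k^{1-\beta}|X|^2 .$$
Their boundary values, written as functions of $x'$, are $h_k(s_kx')/\mu_k(s_k)$. These are locally uniformly bounded, and by \eqref{hk} their Hessians are $\ge-2Ks_k^{1-\beta}I$. So they subconverge locally uniformly to a convex function $h\ge0$ with $h(0)=0$. Since $x'$ is a linear coordinate system on $L$, we regard $h$ as a convex function on $L$.

By Proposition \ref{blow} and Lemma \ref{half}(c) in large balls, $f_k$ subconverges to a nonnegative harmonic function $f\in C^0(H)$ with $f=h$ on $L$. By the maximum principle, $f$ dominates the Poisson integral of every compactly supported continuous function between $0$ and $h$. Thus
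$$\int_L\frac{h(Y)}{(1+|Y|)^n}\,dY<\infty .$$
If $h\not\equiv0$, then $h$ lies above a nonconstant affine function, and the integral diverges because $\dim L=n-1$. Hence $h\equiv0$. A nonnegative harmonic function on a half-space with zero boundary values is a multiple of $t$. Since $\sup_{|X|\le1}f_k=1$, we get $f=t$. This proves the lemma when $s_k>\sigma_k$. It also shows that in this case $\mu_k(Rs_k)/\mu_k(s_k)\to R$ locally uniformly in $R>0$.

Finally, suppose that $\sigma_k>0$ along a subsequence. The last conclusion, applied to the scales $2\sigma_k$, shows that \eqref{doub} holds with $\sigma=\sigma_k/2$ for some large $k$. This is impossible. So $\sigma_k=0$ for large $k$, and the assumption $s_k>\sigma_k$ is always satisfied.
\end{proof}

\begin{theorem}\label{est}
There are $\ep_0,C>0$, depending only on $n,m,K,\beta$, such that every $\ep_0$-solution $u$ has the following property. Let $x\in\Om$, let $q\in\p\Om$ be a nearest point, and put $d=|x-q|$ and $s=|(x,u(x))-(q,\Psi(q))|$. Then
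\begin{equation}\label{three}
s\le Cd^{1-\beta},\qquad|Du(x)|\le C\frac sd,\qquad|D^2u(x)|\le C\frac{s^2}{d^3}.
\end{equation}
\end{theorem}
\begin{proof}
Otherwise there are $\ep_k$-solutions $u_k$ with $\ep_k\to0$, and $x_k,q_k,d_k,s_k$ for which \eqref{three} fails with $C=k$. It suffices to prove \eqref{three} along a subsequence with some constant independent of $k$. So in this proof $c,C>0$ may depend on the sequence. By Proposition \ref{close}, $d_k\le s_k\le Cd_k+o(1)$.

Suppose that $d_k\ge c$. For $r\le c/2$, Proposition \ref{close} shows that on $B_r(x_k)$ the map $u_k$ is within $Cr^2+o(1)$ of an affine map with bounded slope. Theorem \ref{savin}, for a small fixed $r$, gives \eqref{three}.

Now let $d_k\to0$, so that $s_k\to0$. Normalize at $q_k$ as in section \ref{secblow}. Then $x_k=d_kE_n$, and we apply Lemma \ref{dich}. If \eqref{lin} holds, then $s_k\le Cd_k+o(s_k)$, so $s_k\le Cd_k$. Theorem \ref{savin} on $B_{d_k}(x_k)$ gives \eqref{three}.

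Otherwise Lemma \ref{nondeg} applies. The points $X_k=(x_k,u_k(x_k))/s_k$ subconverge to a unit vector $X_\infty\in H$ with $x'=0$. The only point of $L$ with $x'=0$ is the origin, so $t(X_\infty)>0$. Since $d_k/\mu_k(s_k)=f_k(X_k)\to t(X_\infty)$, we get $d_k\ge cs_k^{1+\beta}$. This implies the first inequality in \eqref{three}.

Let $\nabla$ be the gradient on $M_k/s_k$. The Jacobian at $X_k$ of the projection to $\R^n$ is
$$(\det g_{ij})^{-1/2}=\frac{\mu_k(s_k)}{s_k}\,\big|\nabla x_1\wedge\cdots\wedge\nabla x_{n-1}\wedge\nabla f_k\big| .$$
As $\nabla f_k(X_k)\to e$, the last factor tends to the Jacobian of the isomorphism $x':L\to\R^{n-1}$, which is positive. Since $\mu_k(s_k)\ge d_k$, we obtain $1+|Du_k(x_k)|\le Cs_k/d_k$. By smooth convergence, the second fundamental form $A_k$ of $M_k$ at $s_kX_k$ is $o(1/s_k)$. The last inequality now follows from $|D^2u_k|\le C(1+|Du_k|)^3|A_k|$.
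\end{proof}

\section{The Dirichlet problem on mean convex and general $C^2$ domains}

\begin{proof}[Proof of existence and regularity in Theorems \ref{main} and \ref{affine}]
We may assume $\beta\le1/4$. Let $\ep_0$ be given by Theorem \ref{est}. The bound $|Du|\le Cd^{-\beta}$ follows from \eqref{three}.

Suppose first that $\psi\in C^2(\Ob)$ and $|D\psi|\le\ep_0$. For $v\in C^{1,1/2}(\Ob,\R^m)$, let $\mathcal Tv$ be the solution $u$ of the linear problem
$$g^{ij}(Dv)u_{ij}=0\ \text{ in }\Om,\qquad u=\Psi\ \text{ on }\p\Om .$$
By \cite[Theorem 9.15, Lemma 9.17]{GT}, $\mathcal T$ is well defined and maps bounded sets to bounded sets of $W^{2,p}(\Om)$ for every $p<\infty$. So it is a continuous compact map of $C^{1,1/2}(\Ob,\R^m)$ into itself. By the Leray-Schauder theorem \cite[Theorem 11.3]{GT}, it has a fixed point provided that the solutions of $u=\sigma\mathcal Tu$, $\sigma\in[0,1]$, are bounded. Such a $u$ is an $\ep_0$-solution for the data $\sigma\Phi+\sigma\psi$, so it satisfies \eqref{three}. Below, $C'$ may depend on $\Om$ and $\|\Psi\|_{C^2}$, but not on $u$ or $\sigma$.

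Near $\p\Om$ the function $d$ is $C^2$, and $g^{ij}d_id_j\ge(1+|Du|^2)^{-1}\ge d^{1/2}/C$. Hence
$$g^{ij}\big(d-d^{5/4}\big)_{ij}\le C'-d^{-1/4}/C\le-1$$
in a collar of $\p\Om$ that is independent of $u$ and $\sigma$. Comparing $\pm(u^\alpha-\sigma\Psi^\alpha)$ with a large multiple of $d-d^{5/4}$ gives $|u-\sigma\Psi|\le C'd$. Thus $s\le C'd$, and \eqref{three} yields $|Du|\le C'$ in $\Om$.

Each component of $u-\sigma\Psi$ now solves a uniformly elliptic equation with bounded right side, and this remains true after a $C^2$ flattening of the boundary. We apply Krylov's boundary estimate \cite[Theorem 9.31]{GT}; compare its use for the flow in \cite{DJX2}. It gives $\gamma_0\in(0,1)$, independent of $u$ and $\sigma$, and for each $q\in\p\Om$ an affine map $S_q$ with
$$|DS_q|\le C',\qquad|u(x)-S_q(x)|\le C'|x-q|^{1+\gamma_0}.$$
Using Theorem \ref{savin} on $B_{d(x)}(x)$ for small $d(x)$, and \eqref{three} elsewhere, we find $|D^2u|\le C'd^{\gamma_0-1}$. By integration, $u$ is bounded in $C^{1,\gamma_0}(\Ob)$. The $W^{2,p}$-estimates then bound it in $C^{1,1/2}(\Ob)$. So $\mathcal T$ has a fixed point. It is smooth in $\Om$ and lies in every $W^{2,p}(\Om)$, hence in $C^{1,\gamma}(\Ob)$ for all $\gamma<1$.

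Now let $\psi$ be Lipschitz with $|D\psi|\le\ep_0/2$. By local translation, mollification and a partition of unity, $\psi$ is a uniform limit of maps $\psi_j\in C^2(\Ob)$ with $|D\psi_j|\le\ep_0$. By \eqref{three}, the corresponding solutions $u_j$ are locally bounded in $C^2$, and
\begin{equation}\label{mod}
|u_j-\Phi-\psi_j|\le Cd^{1-\beta}.
\end{equation}
By Schauder estimates a subsequence converges locally smoothly. The limit solves the system, and by \eqref{mod} it attains the boundary values $\Psi$ continuously.
\end{proof}

\section{The Dirichlet problem on convex domains}

On convex domains $\lambda_\Om=0$, so the estimates do not depend on the shape of the domain.

\begin{proof}[Proof of Corollary \ref{convex}]
By Kirszbraun's theorem, $\Psi$ extends to a map $\psi$ on $\R^n$ with $|D\psi|\le\sqrt n\,\ep$. Exhaust $\Om$ by smooth convex domains $\Om_j$. For small $\ep=\ep(n,m)$, the existence part of Theorem \ref{affine}, with $\Phi=0$, $K=1$ and $\beta=1/4$, gives solutions $u_j$ on $\Om_j$ with boundary values $\psi$. By \eqref{three} they are locally bounded in $C^2$ and satisfy
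$$|u_j-\psi|\le Cl^{1/4}\dist(\cdot,\p\Om_j)^{3/4}.$$
As above, a subsequence converges to a classical solution on $\Om$.
\end{proof}

\section{Non-existence results for small H\"older data}

\begin{theorem}\label{nonex}
Let $n\ge4$, $m\ge3$ and $\Om=B_1$. There is $C=C(n)$ such that for each $r\in(0,1/2)$ there is $\psi_r\in C^\infty(\Ob,\R^m)$, supported in a ball of radius $3r$, with
$$|\psi_r|\le Cr,\qquad|D\psi_r|\le C,$$
for which \eqref{DP} with $\Psi=\psi_r$ has no classical solution. In particular, as $r\to0$, these data tend to zero in $C^{0,\gamma}(\Ob)$ for all $\gamma<1$ and in $W^{1,p}(\Om)$ for all $p<\infty$.
\end{theorem}
\begin{proof}
Components with zero boundary values vanish by the maximum principle, so we may take $m=3$. The group $\pi_{n-1}(\Sp^2)$ is nontrivial for all $n\ge4$ by \cite{IMW}; for $n=4$ it is generated by the Hopf map. Represent a nonzero class by a smooth map $\eta:\R^{n-1}\to\Sp^2$ that equals a point $a$ outside the unit ball. Let $\zeta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. With $R=R(n)$ to be chosen, put
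$$\psi_r(x)=Rr\,\zeta\Big(\frac{x_n-1}r\Big)\Big(\eta\Big(\frac{x'}r\Big)-a\Big).$$

Suppose that $u$ is a classical solution, and consider the minimal submanifold
$$M=\Big\{\Big(\frac{x-E_n}{Rr},\ a+\frac{u(x)}{Rr}\Big):\ x\in\Ob\Big\}.$$
Its second component $y$ maps $\p M$ to $\Sp^2$, and this map is not null-homotopic. So $y=0$ at some interior point $X_0$ of $M$. Moreover, each point of $\p M$ with $y\ne a$ has first component of length at most $2/R$.

For $Y$ outside the interior of $M$, the function $\rho=|X-Y|$ satisfies
$$\Delta_M\rho^{2-n}=-n(n-2)\rho^{-n}(1-|\nabla\rho|^2)\le0 .$$
Hence
$$G(X)=\frac1{4\pi}\int_{\Sp^2}|X-(0,z)|^{2-n}\,dz$$
is superharmonic in the interior of $M$ and lower semicontinuous on $M$. At the points of $\p M$ with $y\ne a$,
$$G\ge\frac1{4\pi}\int_{\Sp^2}\big(4R^{-2}+|z-a|^2\big)^{\frac{2-n}2}\,dz .$$
Since $n\ge4$, the right side tends to infinity with $R$. Fix $R$ so that it is at least $4$. Then $|y-a|-G/2$ is subharmonic, upper semicontinuous, and nonpositive on $\p M$. But at $X_0$ we have $|y-a|=1$ and $G\le1$. This contradicts the maximum principle.
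\end{proof}

\section{Uniqueness of classical solutions}

\begin{proof}[Proof of uniqueness in Theorems \ref{main} and \ref{affine}]
Suppose that $u_k\ne\bar u_k$ are $\ep_k$-solutions with the same data, and $\ep_k\to0$. Give $\Ob_k\times\R^m$ the product of the metric $\varrho$ and the Euclidean metric. For $X=(x,u_k(x))$ with $x\in\Om_k$, let $\rho_k(X)$ be the distance to the graph of $\Psi_k|_{\p\Om_k}$, and let $\omega_k(X)$ be the distance to the graph of $\bar u_k$ over $\Ob_k$. Write $d_k=\dist(\cdot,\R^n\setminus\Om_k)$. By Theorem \ref{est} with $\beta=1/2$,
$$\omega_k\le\rho_k,\qquad d_k\le\rho_k\le Cd_k^{1/2}.$$
So $\La_k=\sup\omega_k\rho_k^{-1/2}$ is finite and positive. Choose $X_k=(x_k,u_k(x_k))$ with
$$\omega_k(X_k)\ge\tfrac12\La_k\,\rho_k(X_k)^{1/2}.$$
Along a subsequence, one of the following two cases occurs.

\smallskip
\emph{Case 1: $d_k(x_k)\ge c>0$.} Translate so that $x_k=0$, and subtract constants so that $W_k(0)=\psi_k(0)=0$. The functions $d_k$ subconverge uniformly to some $d_\infty$, and $G=\{d_\infty>0\}$ is a bounded open set containing $0$. By Theorem \ref{est} and Proposition \ref{close}, $u_k$ and $\bar u_k$ subconverge locally smoothly in $G$ to $W=\lim W_k$, and $|DW|\le C$.

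On each compact subset of $G$ we therefore have $\omega_k\le|u_k-\bar u_k|\le C\omega_k$ for large $k$, with $C$ independent of the subset. So $v_k=(u_k-\bar u_k)/\La_k$ satisfies $|v_k|\le Cd_k^{1/4}$ there, and $|v_k(0)|\ge\sqrt c/2$. Subtracting the two systems gives a linear system for $v_k$ with diagonal principal part. By Schauder estimates, $v_k$ subconverges to a nonzero map $v$ with $|v|\le Cd_\infty^{1/4}$ and
\begin{equation}\label{jac}
g^{ij}(DW)v^\alpha_{ij}+B^{ij}(Dv)\,W^\alpha_{ij}=0\qquad\text{in }G.
\end{equation}
Here $B^{ij}$ is the differential at $DW$ of the function $Du\mapsto g^{ij}(Du)$.

If $D^2W^\alpha=0$, the maximum principle gives $v^\alpha=0$. This covers all components in case (II), and all but the last in case (I). In case (I), \eqref{jac} then becomes a scalar, locally uniformly elliptic equation for $v^m$ without a term of order zero. The strong maximum principle gives $v^m=0$. Thus $v=0$, a contradiction.

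\smallskip
\emph{Case 2: $d_k(x_k)\to0$.} Then $s_k=\rho_k(X_k)\to0$. Let $(q_k,\Psi_k(q_k))$ realize this distance. Normalize at $q_k$ as in section \ref{secblow}, and divide all lengths by $s_k$, keeping the names $X_k,\rho_k,\omega_k$. Then
\begin{equation}\label{gap}
\omega_k\le2\omega_k(X_k)\rho_k^{1/2}\le2\rho_k^{1/2}.
\end{equation}
By \eqref{bilip}, on bounded sets of the product metric the ratio of product distance to Euclidean distance tends uniformly to $1$. By Proposition \ref{blow}, the two rescaled graphs subconverge regularly to convex sets $Z\subset P$ and $Z'$, with $\p Z=\p Z'$. Moreover, $\rho_k\to\dist(\cdot,\p Z)$, and $X_k\to X_\infty\in Z$ with $\dist(X_\infty,\p Z)=1$.

We claim that $Z\subset Z'$. If $Z$ is not a half-plane, it is the convex hull of $\p Z$, and the claim is clear. If $Z=L+[0,\infty)e$, then $L\subset Z'$, and \eqref{gap} gives $\dist(Re,Z')\le2\sqrt R$ for all $R>0$. Since $Z'$ is closed and convex, it again contains $Z$.

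So near each compact subset of the interior of $Z$, both submanifolds are graphs over $P$, of maps $y_k,\bar y_k$ into $P^\perp$ that tend smoothly to zero. There $\omega_k=(1+o(1))|y_k-\bar y_k|$. The maps $(y_k-\bar y_k)/\omega_k(X_k)$ solve linear systems whose coefficients converge to those of the Laplacian. By \eqref{gap} they subconverge to a harmonic map $v$ with
$$|v(X_\infty)|=1,\qquad|v|\le2\dist(\cdot,\p Z)^{1/2}.$$
Extended by zero, $|v|$ is a continuous subharmonic function on $P$. It vanishes on a half-space and grows sublinearly. By the Phragm\'en-Lindel\"of principle it vanishes identically. This contradiction proves uniqueness for $\ep$ small, depending only on $n,m,K$.
\end{proof}

\section{Appendix. Domains with a lower curvature bound}

\begin{proof}[Proof of Lemma \ref{geo}]
Let $\gamma:[0,\varrho]\to\Ob$ be a shortest path from $z$ to $x$, with unit speed. The closure of a bounded $C^2$ domain has positive reach, and shortest paths in such sets are $C^{1,1}$; see \cite{Ca,Ly}. By the first variation, $\gamma''=0$ off $\p\Om$, and $\gamma''=-a\nu_\gamma$ with $a\ge0$ almost everywhere on the contact set. Almost everywhere on that set we also have
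$$0=(d\circ\gamma)''=D^2d(\gamma',\gamma')-a.$$
Hence $|\gamma''|\le\lambda_\Om\le K$. This gives the assertion on the segment, and
$$|x-z-\varrho\gamma'(0)|\le K\varrho^2/2 .$$
Inequality \eqref{bilip} follows, and in particular $\varrho\le2|x-z|$. If $z\in\p\Om$, then $\nu_z\cdot\gamma'(0)\ge0$, which gives \eqref{supp}. Finally, $|\psi(x)-\psi(z)|\le\ep\varrho$, and $|D\Phi(\gamma)-D\Phi(z)|\le C\varrho$ along $\gamma$. Integration gives \eqref{taylor}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{aux}]
(a) Let $r=r_*/4$, and let $\{z_j\}\subset\Ob$ be a maximal set with $\varrho(z_i,z_j)\ge r$ for $i\ne j$. Take $\zeta\in C_c^\infty(B_{2r})$ with $\zeta\ge0$ and $\zeta=1$ on $B_r$. Put $\zeta_j=\zeta(\cdot-z_j)$ on $U(z_j,r_*)$, and $\zeta_j=0$ on the rest of $\Ob$. These functions are smooth, and $\sum_j\zeta_j\ge1$.

If $x$ lies in the support of $\zeta_j$, then $\varrho(x,z_j)\le4r$. By \eqref{bilip}, the points $z_j$ with this property are at Euclidean distance at least $r/2$ from each other. So their number is bounded in terms of $n$. They also satisfy $|\psi(z_j)-\psi(x)|\le4r\ep$. Hence
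$$\tilde\psi=\frac{\sum_j\zeta_j\,\psi(z_j)}{\sum_j\zeta_j}$$
has the required bounds.

(b) Let $q\in\p\Om$ be nearest to $x$, with principal curvatures $\kappa_i\ge-K$ and $\sum\kappa_i\ge0$. Put $\kappa_i'=\min\{\kappa_i,nK\}-\sigma/n$. Then $\kappa_i'<\kappa_i$, $|\kappa_i'|\le nK$ and $\sum\kappa_i'\ge-\sigma$. In principal coordinates at $q$, a small piece of the quadric $x_n=\frac12\sum\kappa_i'x_i^2$ lies outside $\Om$. The distance $\tilde d$ to this piece is smooth near $x$ and is an upper support of $d$. Its Hessian at $x$ has the eigenvalues $0$ and
$$\frac{-\kappa_i'}{1-\kappa_i'd(x)}\le-\kappa_i',\qquad i=1,\cdots,n-1,$$
by \cite[Lemma 14.17]{GT}. Since $|\kappa_i'|d(x)\le1/4$, both bounds follow.
\end{proof}

\end{document}
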